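\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Bounds on Amortized Relaxed Locally Decodable Codes with Arbitrary Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An amortized relaxed locally decodable code (aRLD code) allows one to read $\kappa$ of the $k$ message bits with $\alpha\kappa$ queries to a corrupted codeword, where the decoder may reject a word that contains errors. Codes with constant rate, constant fraction of errors, and constant $\alpha$ are known when the requested bits are consecutive. We show that for arbitrary requests every linear code, and every code with a nonadaptive decoder, has length at least $k(k/\kappa)^{\Omega(1/\alpha)}$ up to a constant factor. Constant rate and constant $\alpha$ are therefore incompatible unless $\kappa=\Omega(k)$. A construction shows that the exponent has the correct order.
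\end{abstract}

\section{Introduction}
A locally decodable code permits the recovery of any message bit from a few coordinates of a corrupted codeword. Katz and Trevisan \cite{KT} proved that the rate, the fraction of errors, and the number of queries of such a code cannot all be constant. Two ways around this obstacle have been studied. A \emph{relaxed} decoder \cite{BGHSV} may return a rejection symbol $\bot$ if the word is corrupted. An \emph{amortized} decoder \cite{CXY,BZ1} recovers many bits at once and is charged for the number of queries per bit.

Blocki and Zhang \cite{BZ2} recently combined the two notions. They formulate amortized decoding for an arbitrary set of requested bits and then study requests that are intervals. We consider the general formulation. Below $x_S$ denotes the restriction of a vector $x$ to a set of coordinates $S$.

\vspace*{.1in}
\noindent{\sc Definition:} Let $1\le\kappa\le k$, $\alpha\ge1$, and $0<\delta\le1$. A map $C:\{0,1\}^k\to\{0,1\}^n$ is an $(\alpha,\kappa,\delta)$ aRLD code if there is a randomized decoder which, given any $S\subseteq[k]$ of size $\kappa$, reads at most $\alpha\kappa$ coordinates of a word $w$ and satisfies the following conditions for all $x$.
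\begin{itemize}
\item If $w=C(x)$, it returns $x_S$ with probability at least $2/3$.
\item If $w$ differs from $C(x)$ in at most $\delta n$ coordinates, it returns $x_S$ or $\bot$ with probability at least $2/3$.
\end{itemize}
The decoder is \emph{nonadaptive} if the set of coordinates that it reads depends only on $S$ and its random coins. It is \emph{perfectly complete} if the first probability equals $1$.
\vspace*{.1in}

The first condition forces $C$ to be injective, so $n\ge k$. For $\kappa=1$ we obtain the usual relaxed locally decodable codes, for which the following is known.

\begin{theorem}\label{thm:known}
(a) For constant $q$ and $\delta$, a linear $(q,1,\delta)$ aRLD code has length $n\ge k^{1+\Omega(1/q)}$.\\
(b) For every sufficiently large constant $q$ there are $(q,1,\delta)$ aRLD codes with constant $\delta$ and $n=O_q(k^{1+O(1/q)})$.\\
(c) There are $((\log k)^{2+o(1)},1,\delta)$ aRLD codes with constant $\delta$ and constant rate.
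\end{theorem}

Part (a) is due to Goldberg, Gur, and Saraogi \cite{GGS}, who improved the bounds of \cite{GL,DGL}. Part (b) appears in \cite{BGHSV,AS}, and part (c) was proved in \cite{CY}, following \cite{KM}. The decoders in (b) and (c) are perfectly complete.

Amortization can do much better for intervals. The main result of \cite{BZ2} is a family of codes with constant rate, constant $\delta$, and constant $\alpha$ for all intervals of length at least $(\log n)^{2+o(1)}$. Whether such codes exist for arbitrary requests is not decided there. The lower bounds cited above do not decide it either: applied with $q=\alpha\kappa$, they give nothing beyond $n=\Omega(k)$ once $\kappa\ge\log k$. We prove the following.

\begin{theorem}\label{thm:main}
(a) There is an absolute constant $c>0$ with the following property. If an $(\alpha,\kappa,\delta)$ aRLD code is linear or has a nonadaptive decoder, then
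\begin{equation}\label{eq:lower}
n\ge \frac k2\Big(\frac{\delta k}{\kappa}\Big)^{c/\alpha}.
\end{equation}
(b) Let $C_0:\{0,1\}^m\to\{0,1\}^{n_0}$ be a $(q,1,\delta)$ aRLD code with a perfectly complete decoder. Then $C_0$ is a $(2q,\kappa,\delta)$ aRLD code for all $\kappa\le m$. Moreover, for all integers $t\ge1$ and $t/\delta\le\kappa\le tm$ there is a $(2q+16,\kappa,\delta/10)$ aRLD code with
\begin{equation}\label{eq:upper}
k=tm,\qquad n=4tn_0.
\end{equation}
The construction preserves linearity and nonadaptivity.
\end{theorem}

\noindent{\sc Remarks:}\\
1. For codes of constant rate and constant $\delta$, inequality \eqref{eq:lower} gives
$$\alpha=\Omega(\log(k/\kappa)).$$
Thus $\alpha$ can be constant only if $\kappa=\Omega(k)$, in which case the decoder can afford to read the entire word. In particular, the restriction on the requests in \cite{BZ2} cannot be dropped. For $\kappa=1$ we recover Theorem~\ref{thm:known}(a).

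\vspace*{.05in}\noindent
2. {\sc On tightness of the bound} \eqref{eq:lower}. Put $N=k/\kappa$ and apply Theorem~\ref{thm:main}(b) with $t=\lfloor\delta\kappa\rfloor$ and $m=\lceil k/t\rceil=O(N/\delta)$, padding the message with zeros. If $t=0$, then $k\le N/\delta$, and we use $C_0$ itself. The codes of Theorem~\ref{thm:known}(b) now give $n=O_\alpha(kN^{O(1/\alpha)})$. Hence for every large constant $\alpha$ and sufficiently small constant $\delta$, the shortest codes satisfy
$$n/k=N^{\Theta(1/\alpha)}\quad\text{as }N\to\infty.$$
At constant rate, Theorem~\ref{thm:known}(c) places the best $\alpha$ between $\Omega(\log N)$ and $(\log N)^{2+o(1)}$. In both regimes the problem behaves like relaxed decoding of one bit out of $k/\kappa$.

\vspace*{.05in}\noindent
3. {\sc On the assumptions}. The bound \eqref{eq:lower} does not require perfect completeness. Our proof does not cover adaptive decoders for nonlinear codes, and we leave this case open.

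\vspace*{.05in}\noindent
4. {\sc On the method}. As in \cite{KT}, we study what a small random set of coordinates reveals about the message. The separation of a kernel of frequently read coordinates from the remaining ones comes from \cite{GL,DGL,GGS}. Those papers rely on the random set containing the rest of a query set, which need not happen when the decoder makes $\alpha\kappa$ queries. We instead add to the random set a fixed \emph{core}, chosen so that further coordinates reveal little about the kernels. We then show that a query set is no more useful for a typical bit that it serves than $O(\alpha)$ of its coordinates. This step uses the hypercontractive argument of \cite{KKL,Fri} and a planting argument of the kind used for the spread lemma \cite{ALWZ,MNSZ}.

\section{A Lower Bound on the Length of aRLD Codes}

\subsection{The kernels}
We begin with a normalization of the decoder. The removal of adaptivity follows Goldberg \cite{Gol}.

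\begin{lemma}\label{lem:normal}
It suffices to prove \eqref{eq:lower} when $\alpha$ is an integer, the decoder is nonadaptive, and both probabilities in the definition are at least $0.99$.
\end{lemma}
\begin{IEEEproof}
Let $C$ be linear with a decoder $\cD$. Let $\cD_1$ choose a uniform message $z$, run $\cD$ on $w+C(z)$, and add $z_S$ to the output unless the output is $\bot$. This is again a valid decoder.

Define $\cD_2$ as follows. Choose the coins of $\cD$, which turns it into a decision tree, and run this tree on $C(u)$ for a uniform message $u$. Suppose that it reaches a leaf with query set $Q$ and answers $a$. Read $w_Q$, and return $\bot$ if $w_Q$ is not the restriction of a codeword. Otherwise choose a uniform $v$ with $C(v)_Q=w_Q$, put $z=u+v$, and return the output of $\cD_1$ for this leaf and this $z$.

The decoder $\cD_2$ is nonadaptive. Fix the coins and a leaf for which $w_Q$ is the restriction of a codeword. Each of $\cD_1,\cD_2$ reaches this leaf with a given $z$ with probability $2^{-k}$ if $(w+C(z))_Q=a$, and with probability $0$ otherwise. So $\cD_2$ differs from $\cD_1$ only in replacing some outputs by $\bot$, and this never happens if $w$ is a codeword. Hence $\cD_2$ is valid.

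Finally, repeat a nonadaptive decoder a constant number of times, and return the value obtained in more than half of the runs, or $\bot$ if there is none. This raises both probabilities to $0.99$ and multiplies $\alpha$ by a constant.
\end{IEEEproof}

Fix a code and a decoder as in Lemma~\ref{lem:normal}, and put
\begin{gather*}
N=k/\kappa,\quad q=\alpha\kappa,\quad p=\frac{k}{300n},\\
\Lambda=p^{-4},\quad L=600\alpha,\quad M=\Lambda^L,\quad \tau=M^{-8}.
\end{gather*}
Note that $p\le1/300$ and $M=p^{-2400\alpha}$. For the rest of this section we assume toward a contradiction that
\begin{equation}\label{eq:assume}
\delta N\ge M^{17}.
\end{equation}
In particular, $N\ge M^{17}$ and $\delta n\ge M$.

Let $S$ be a uniformly random $\kappa$-subset of $[k]$, and let $Q$ be the set of coordinates read by the decoder on request $S$. Given $S$, let $i$ be a uniform element of $S$, independent of the coins. Thus $i$ is uniform in $[k]$. We reserve the letter $l$ for a fixed message index. For $j\in[n]$ put
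$$\pi(j)=\Pr[j\in Q],\qquad \pi_l(j)=\Pr[j\in Q\mid l\in S].$$
Then also $\pi_l(j)=\Pr[j\in Q\mid i=l]$.

The next lemma assigns to every index a kernel $E_l$, outside of which the frequently read coordinates thin out geometrically.

\begin{lemma}\label{lem:kernel}
There are a number $b\in[1,M]$, a set $K_0\subseteq[n]$ with $|K_0|\le pn$, and sets $E_l\subseteq[n]$, $l\in[k]$, with $|E_l|\le b$, such that the following holds with probability at least $0.98$ over $(i,Q)$. The set
$$\{j\in Q\setminus(K_0\cup E_i):\ \pi_i(j)\ge\tau\}$$
has at most $200\alpha$ elements, and if they are listed as $j_1,j_2,\dots$ in nonincreasing order of $\pi_i$, then
\begin{equation}\label{eq:thin}
\pi_i(j_r)\le\Lambda^{-r}/b\quad\text{for all }r.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $K_0=\{j:\pi(j)\ge\tau^2/8\}$. By \eqref{eq:assume},
$$|K_0|\le 8q/\tau^2=8\alpha kM^{16}/N\le k/300=pn.$$
Let $H_l=\{j\notin K_0:\pi_l(j)\ge\tau\}$. We first show that
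\begin{equation}\label{eq:mass}
\E|Q\cap H_i|\le2\alpha.
\end{equation}

Fix $j\notin K_0$ and let $A_j=\{l:j\in H_l\}$. Take any $A\subseteq A_j$ with $|A|\le\tau N/2$, and put $Z=|S\cap A|$ and
$$\sigma=\E[Z\,1_{j\in Q}]=\frac1N\sum_{l\in A}\pi_l(j)\ge\frac{\tau|A|}{N}.$$
We have $Z\le1+Z(Z-1)$ and $\E Z(Z-1)\le(|A|/N)^2\le\sigma/2$. Therefore $\sigma\le2\pi(j)$, which gives $|A|<\tau N/4$. Since $\lfloor\tau N/2\rfloor\ge\tau N/4$, the set $A_j$ has no subset of size $\lfloor\tau N/2\rfloor$. So we may take $A=A_j$, obtaining
$$\sum_{l\in A_j}\pi_l(j)\le2N\pi(j).$$
Summing over $j$ and dividing by $k$, we get \eqref{eq:mass}.

Define the \emph{level} of $j\in H_l$ as the integer $\ell\ge1$ for which $\Lambda^{-\ell}<\pi_l(j)\le\Lambda^{-\ell+1}$. For $s\in[L]$ let $E_l^s$ be the set of elements of $H_l$ of level at most $s$. Call $s$ \emph{crowded} for $(l,Q)$ if for some $r\ge1$ at least $r$ elements of $Q\cap H_l$ have levels in $(s,s+r]$.

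There are at most $|Q\cap H_l|$ crowded values. Indeed, take the smallest one, $s$, and a corresponding $r$. Charge the $r$ values $s,\dots,s+r-1$ to $r$ elements with levels in $(s,s+r]$, and continue with the smallest crowded value that is at least $s+r$. No element is charged twice.

Now let $s$ be uniform in $[L]$. By \eqref{eq:mass}, it is crowded for $(i,Q)$ with probability at most $2\alpha/L$. An element $j$ of level $\ell$ satisfies $\sum_{s\ge\ell}\Lambda^{-s}\le2\pi_i(j)$, so
$$\E\big[|E_i^s|\Lambda^{-s}\big]\le\frac2L\,\E\sum_{j\in H_i}\pi_i(j)\le\frac{4\alpha}L.$$
Since $6\alpha/L=0.01$, we can fix $s$ so that, with probability at least $0.99$, it is not crowded for $(i,Q)$ and $|E_i^s|\le\Lambda^s$.

Put $b=\Lambda^s$. Let $E_l=E_l^s$ if $|E_l^s|\le b$, and $E_l=\emptyset$ otherwise. On the event just described, $j_r$ has level greater than $s+r$, which gives \eqref{eq:thin}. Finally, \eqref{eq:mass} implies that $|Q\cap H_i|>200\alpha$ with probability at most $0.01$.
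\end{IEEEproof}

\subsection{The core}
A \emph{random set of density $p$} contains every $j\in[n]$ independently with probability $p$. Let $T$ be such a set, independent of $(i,S)$ and of the coins. For a fixed set $B$, the union $T\cup B$ is distributed as $T$ conditioned on containing $B$. Hence for any density $p$ and any function $\phi\ge0$,
\begin{equation}\label{eq:change}
\E\phi(T\cup B)\le p^{-|B|}\,\E\phi(T).
\end{equation}

Let $X$ be a uniform message, $Y=C(X)$, and $W_l=(X_l,Y_{E_l})$. Mutual information is measured in bits and is always computed over $X$ alone, with the sets of coordinates held fixed. Since $H(W_l)\le b+1\le 2b$, the quantity
$$\Phi(K)=\frac1{2bk}\sum_{l\in[k]}\E_T\, I\big(W_l;Y_{(K\cup T)\setminus E_l}\big)$$
lies in $[0,1]$ for all $K\subseteq[n]$. Let $K$ maximize $\Phi(K)-|K|/(pn)$ among the sets that contain $K_0$, and call it the \emph{core}. Comparing with $K_0$, we see that $|K|\le2pn$.

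For $U\subseteq[n]$ define
$$f_l(U)=I\big(W_l;Y_{(K\cup U)\setminus E_l}\big).$$
The choice of $K$ implies that for every fixed $B\subseteq[n]$,
\begin{equation}\label{eq:stable}
\E\big[f_i(T\cup B)-f_i(T)\big]\le\frac{2b|B|}{pn}.
\end{equation}
For a set function $f$ write $D_jf(U)=f(U\cup\{j\})-f(U\setminus\{j\})$. We have $0\le D_jf_l\le1$, and $D_jf_l=0$ for $j\in K\cup E_l$. Let $\Inf_l(j)=\E D_jf_l(T)$. For $B=\{j\}$ the left-hand side of \eqref{eq:stable} equals $(1-p)\E\,\Inf_i(j)$, and therefore
\begin{equation}\label{eq:total}
\E\sum_{j\in[n]}\Inf_i(j)\le\frac{3b}p.
\end{equation}

The proof concerns the \emph{gain}
$$\Gamma=f_i(T\cup Q)-f_i(T)\ge0.$$
Inequality \eqref{eq:stable} does not apply to it, because $Q$ depends on $i$.

\subsection{Proof of the bound \eqref{eq:lower}}
We estimate the gain in two ways. The first estimate uses the correctness of the decoder, and the second one uses only the number of its queries. The proofs are given below.

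\begin{lemma}\label{lem:large}
$\Pr[\Gamma>0.01]\ge0.37$.
\end{lemma}

\begin{lemma}\label{lem:small}
$\Pr[\Gamma>0.01]\le0.13$.
\end{lemma}

These statements contradict each other, so \eqref{eq:assume} is false. Since $300n/k\le(2n/k)^9$, we obtain
$$\frac{\delta k}\kappa<M^{17}\le\Big(\frac{2n}k\Big)^{9\cdot17\cdot2400\,\alpha},$$
which is \eqref{eq:lower}.\hfill$\blacksquare$

\vspace*{.05in}
\emph{Proof} of Lemma \ref{lem:large}:
Fix $i$, $S$, $T$, and the coins, and put $V=Y_{(K\cup T)\setminus E_i}$. By the chain rule,
$$\Gamma=I(W_i;Y_{Q\setminus E_i}\mid V).$$
Let $X'$ be a copy of $X$ that is conditionally independent of $X$ given $V$. Define $Y'$ and $W_i'$ from $X'$ in the same way as $Y$ and $W_i$. Let $w$ be the word that equals $Y'$ on $E_i$ and $Y$ elsewhere.

Say that the decoder \emph{confirms} a word if it returns a vector whose $i$th entry is $X_i'$. Whether it confirms $Y'$ is a function of the triple $(V,W_i',Y'_{Q\setminus E_i})$. Whether it confirms $w$ is the same function of $(V,W_i',Y_{Q\setminus E_i})$. The divergence of the first triple from the second one equals $\Gamma$. By Pinsker's inequality, the two probabilities of confirmation differ by at most $\min(1,\sqrt\Gamma)$.

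Now average over $i,S,T$, and the coins. The coins are independent of $(i,S,T,X,X')$, and $Y'$ is a codeword, so $Y'$ is confirmed with probability at least $0.99$. The word $w$ is within distance $b\le\delta n$ of $C(X)$, so it is confirmed with probability at most $\Pr[X_i=X_i']+0.01$.

The bits of $X$ are independent, and hence $\sum_lI(X_l;Y_U)\le|U|$ for every $U$. Therefore
$$\E\, I(X_i;V)\le\frac{|K|+pn}k\le0.01.$$
Let $P=\Pr[X_i=1\mid i,T,V]$. Using Pinsker's inequality again,
\begin{align*}
\Pr[X_i=X_i']&=\tfrac12+\tfrac12\E(2P-1)^2\\
&\le\tfrac12+\ln2\cdot\E\, I(X_i;V)\le0.51.
\end{align*}
We conclude that $\E\min(1,\sqrt\Gamma)\ge0.99-0.52=0.47$. The left-hand side is at most $0.1+\Pr[\Gamma>0.01]$.\hfill$\blacksquare$

\vspace*{.05in}
For Lemma~\ref{lem:small} we split the random set. Let $\theta=p^2$, and write $T=T_1\cup T_2$, where $T_1$ and $T_2$ are independent random sets and $T_1$ has density $\theta$. Put $\beta=M^{-6}$ and
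\begin{gather*}
F_l(U)=\E f_l(U\cup T_2),\qquad J_l=\{j:\Inf_l(j)\ge\beta\},\\
\bar F_l(U)=\E F_l\big((U\cap J_l)\cup(T_1\setminus J_l)\big).
\end{gather*}
Both $F_l$ and $\bar F_l$ are nondecreasing, and $\bar F_l(U)$ depends only on $U\cap J_l$. We need two more lemmas, whose proofs close the section.

\begin{lemma}\label{lem:junta}
For every $l$,
$$\E\big(F_l(T_1)-\bar F_l(T_1)\big)^2\le\sqrt\beta\,\sum_j\Inf_l(j).$$
\end{lemma}

\begin{lemma}\label{lem:plant}
Suppose that to every $U\subseteq[n]$ there is assigned a set $\Delta(U)\subseteq[k]$, and that $\E|\Delta(T_1\cup B)|\le\eta k$ for every fixed $B$ with $|B|\le q$. Then
$$\Pr[i\in\Delta(T_1\cup Q)]\le\eta M+0.02.$$
\end{lemma}

\vspace*{.05in}
\emph{Proof} of Lemma \ref{lem:small}:
Let $\gamma=10^{-4}$ and $R=Q\cap J_i$. Since $\bar F_i(T_1\cup Q)=\bar F_i(T_1\cup R)$, we have
$$\E[\Gamma\mid i,Q,T_1]=F_i(T_1\cup Q)-F_i(T_1)=G_1+G_2+G_3,$$
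where
\begin{align*}
G_1&=F_i(T_1\cup Q)-\bar F_i(T_1\cup Q),\\
G_2&=\bar F_i(T_1\cup R)-F_i(T_1\cup R),\\
G_3&=F_i(T_1\cup R)-F_i(T_1).
\end{align*}
By Lemma~\ref{lem:junta}, inequality \eqref{eq:total}, and Markov's inequality,
\begin{equation}\label{eq:close}
\Pr\big[|F_i(T_1)-\bar F_i(T_1)|>\gamma\big]\le\frac{3b\sqrt\beta}{p\gamma^2}\le\frac{0.01}M.
\end{equation}

Let $\cG$ be the event that the conclusion of Lemma~\ref{lem:kernel} holds and that $\pi_i(j)\ge\tau$ for all $j\in R$. It is determined by $(i,Q)$. By \eqref{eq:total}, the second requirement fails with probability at most
$$\tau\,\E|J_i|\le\frac{3b\tau}{p\beta}\le0.01.$$
Thus $\Pr[\cG]\ge0.97$. The set $J_i$ is disjoint from $K_0\cup E_i$, so on $\cG$ the set $R$ is contained in the set considered in Lemma~\ref{lem:kernel}. Consequently $|R|\le200\alpha$, and the elements $j_1,j_2,\dots$ of $R$, listed in nonincreasing order of $\pi_i$, satisfy \eqref{eq:thin}.

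\emph{The term $G_1$.} Let $\Delta(U)=\{l:F_l(U)-\bar F_l(U)>2\gamma\}$, and fix $B$ with $|B|\le q$. Since $\bar F_l$ is nondecreasing, $l\in\Delta(T_1\cup B)$ implies that
$$F_l(T_1\cup B)-F_l(T_1)>\gamma\quad\text{or}\quad F_l(T_1)-\bar F_l(T_1)>\gamma.$$
By \eqref{eq:stable}, \eqref{eq:close}, and \eqref{eq:assume},
$$\frac1k\E|\Delta(T_1\cup B)|\le\frac{600\,b\alpha}{\gamma N}+\frac{0.01}M\le\frac{0.02}M.$$
Lemma~\ref{lem:plant} now gives $\Pr[G_1>2\gamma]\le0.04$.

\emph{The term $G_2$.} Fix $(i,Q)$ in $\cG$ and apply \eqref{eq:change} to $T_1$ and $R$. We have $\theta^{-|R|}\le p^{-400\alpha}\le M$. Averaging and using \eqref{eq:close}, we get $\Pr[\cG,\ G_2>\gamma]\le0.01$.

\emph{The term $G_3$.} Fix $(i,Q)$ in $\cG$ and add the elements of $R$ to $T$ one at a time. By \eqref{eq:change},
\begin{align*}
\E[G_3\mid i,Q]&\le\sum_r\E_T\, D_{j_r}f_i(T\cup\{j_1,\dots,j_{r-1}\})\\
&\le\sum_rp^{-(r-1)}\,\Inf_i(j_r).
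\end{align*}
By \eqref{eq:thin}, we have $b\pi_i(j_r)\le1/\Lambda$ and
$$p^{-r}=\Lambda^{r/4}\le\big(b\pi_i(j_r)\big)^{-1/4}.$$
Given $i$, a coordinate $j$ belongs to $Q$ with probability $\pi_i(j)$. Therefore
\begin{align*}
\E[1_{\cG}G_3\mid i]&\le\frac pb\sum_{j:\,b\pi_i(j)\le1/\Lambda}\big(b\pi_i(j)\big)^{3/4}\,\Inf_i(j)\\
&\le\frac{p^4}b\sum_j\Inf_i(j).
\end{align*}
By \eqref{eq:total}, the average of this expression is at most $3p^3$. Since $G_3\ge0$, we obtain $\Pr[\cG,\ G_3>\gamma]\le3p^3/\gamma\le0.01$.

Altogether, $\E[\Gamma\mid i,Q,T_1]\le4\gamma$ outside an event of probability at most $0.03+0.04+0.01+0.01=0.09$. By Markov's inequality,
$$\Pr[\Gamma>0.01]\le0.09+4\gamma/0.01=0.13.\eqno\blacksquare$$

\vspace*{.05in}
\emph{Proof} of Lemma \ref{lem:junta}:
Let $h(T)=\sum_A\hat h(A)\chi_A(T)$ be the Fourier expansion of a function $h$ with respect to the product measure of density $p\le1/2$. The general hypercontractivity theorem \cite[Ch.~10]{OD}, with exponents $4/3$ and $2$, states that
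\begin{equation}\label{eq:hyper}
\sum_A\rho^{2|A|}\hat h(A)^2\le\big(\E|h(T)|^{4/3}\big)^{3/2}
\end{equation}
whenever $\rho^2\le\sqrt p/3$.

The functions $\E[\chi_A(T)\mid T_1]$ are pairwise orthogonal and have second moments $\rho^{2|A|}$, where
$$\rho^2=\frac{\theta(1-p)}{p(1-\theta)}\le p\le\frac{\sqrt p}3.$$
For this $\rho$, the left-hand side of \eqref{eq:hyper} equals $\E(\E[h(T)\mid T_1])^2$. Take $h=D_jf_l$. Since $0\le h\le1$ and $0\le D_jF_l(T_1)\le\E[h(T)\mid T_1]$, we get
$$\E\big(D_jF_l(T_1)\big)^2\le\Inf_l(j)^{3/2}.$$
The Efron--Stein inequality, applied to the coordinates outside $J_l$, now gives
\begin{align*}
\E\big(F_l(T_1)-\bar F_l(T_1)\big)^2&\le\sum_{j\notin J_l}\E\big(D_jF_l(T_1)\big)^2\\
&\le\sqrt\beta\,\sum_j\Inf_l(j).\tag*{$\blacksquare$}
\end{align*}

\vspace*{.05in}
\emph{Proof} of Lemma \ref{lem:plant}:
Write $\Delta=\Delta(T_1\cup Q)$. Since $T_1$ is independent of $Q$, Markov's inequality gives $\Pr[|\Delta|>k/M]\le\eta M$.

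For a fixed set $A\subseteq[k]$ with $|A|\le k/M$, a union bound over the subsets of the $\kappa$ draws that form $S$ gives
$$\Pr[|S\cap A|>0.01\kappa]\le2^\kappa M^{-0.01\kappa}.$$
By \eqref{eq:change}, for every $U$ we have
$$\Pr[T_1\cup Q=U\mid S]\le\theta^{-q}\Pr[T_1=U],$$
and the right-hand side does not depend on $S$. Summing over $U$, we obtain
\begin{multline*}
\Pr\big[|\Delta|\le k/M,\ |S\cap\Delta|>0.01\kappa\big]\\
\le\big(2\theta^{-\alpha}M^{-0.01}\big)^\kappa=(2p^{22\alpha})^\kappa\le0.01.
\end{multline*}
Finally, given $S$, $Q$, and $T_1$, the index $i$ is uniform in $S$. So if $|S\cap\Delta|\le0.01\kappa$, then $i\in\Delta$ with probability at most $0.01$. Adding the three estimates proves the lemma.\hfill$\blacksquare$

\section{An Upper Bound on the Length of aRLD Codes: Proof of \eqref{eq:upper}}
The construction places codewords of $C_0$ in the rows of an array and protects the columns with a second code. A single test of the columns then serves all the requested bits. Testing a word before decoding inside one of its blocks is the approach of \cite{KM}, also used in \cite{CY,BZ2}.

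\begin{lemma}\label{lem:twice}
Suppose that each of several bits is decoded by a procedure that returns the wrong bit with probability at most $1/3$, and otherwise returns the correct bit or $\bot$. Run every procedure twice, with all runs independent, and reject unless each pair of runs returns the same bit. Then a wrong vector is accepted with probability at most $1/3$.
\end{lemma}
\begin{IEEEproof}
Let $a_l\le1/3$ be the probability of a wrong answer for the $l$th bit. The two runs for this bit both err with probability $a_l^2$. They return the same bit with probability at most $a_l^2+(1-a_l)^2\le1-a_l$. So the probability in question is at most
$$\sum_la_l^2\prod_{l'\ne l}(1-a_{l'})\le\frac13\sum_la_l\prod_{l'\ne l}(1-a_{l'})\le\frac13,$$
because the last sum is the probability that exactly one of several independent events occurs.
\end{IEEEproof}

This lemma shows that $C_0$ is a $(2q,\kappa,\delta)$ aRLD code. To obtain \eqref{eq:upper}, split the message into $t$ blocks of $m$ bits, and write their encodings under $C_0$ as the rows of a $t\times n_0$ array. By the Gilbert--Varshamov bound there is a systematic binary linear code of length $4t$, dimension $t$, and distance greater than $0.8t$. Encode every column with this code. The result has length $n=4tn_0$.

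Given a request $S$, the decoder reads $\lceil3/\delta\rceil$ independent uniformly random columns, and rejects if one of them is not in the column code. Otherwise it decodes every bit of $S$ from its row as in Lemma~\ref{lem:twice}. The number of queries is at most
$$2q\kappa+4t\lceil3/\delta\rceil\le2q\kappa+16t/\delta\le(2q+16)\kappa.$$
On a codeword the output is always correct.

Suppose that the word has at most $\delta n/10=0.4\,\delta tn_0$ errors. If each of the first $t$ rows has at most $\delta n_0$ errors, then Lemma~\ref{lem:twice} applies. Otherwise more than $\delta n_0$ columns contain an error, while at most $\delta n_0/2$ columns contain more than $0.8t$ errors. Hence at least a $\delta/2$ fraction of the columns are not in the column code, and the test is passed with probability at most $e^{-3/2}<1/3$. In both cases a wrong vector is returned with probability at most $1/3$.\hfill$\blacksquare$

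\end{document}
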